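\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{times}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\bbP{\mathbb{P}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\HS{\mathrm{H}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Exact rank conditions for homomorphic sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear maps $\tau_1,\tau_2$ on $k^m$, with $k$ an infinite field, we determine exactly when a general $n$-dimensional subspace $V$ has the property that $\tau_1(v_1)=\tau_2(v_2)$ with $v_1,v_2\in V$ forces $v_1=v_2$. The answer depends only on the ranks in the pencil $\tau_1-\lambda\tau_2$ and on the dimension of $\im(\tau_1)+\im(\tau_2)$. Over an algebraically closed field of characteristic zero we solve the same problem with $V$ replaced by a general linear image of an arbitrary affine variety. This yields the exact number of general measurements for unlabeled sensing on any variety of dimension at least two.
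\end{abstract}

\maketitle

\section{Introduction}

In \emph{unlabeled sensing} a signal has to be recovered from linear measurements whose order has been lost and some of which are missing. For signals in a general\footnote{A property holds for a \emph{general} matrix or subspace if it holds on a non-empty Zariski open subset of the space of matrices or of the Grassmannian.} $n$-dimensional subspace $V$, it is enough that $2n$ measurements survive \citep{unnikrishnan2018,han2018}. \emph{Homomorphic sensing} \citep{tsakiris2018,tsakirispeng2019} replaces the shuffling and the subsampling by arbitrary linear maps $\tau_1,\tau_2$, and asks when
\begin{equation}\label{eq:hsp}
v_1,v_2\in V,\quad \tau_1(v_1)=\tau_2(v_2)\quad\Longrightarrow\quad v_1=v_2 .
\end{equation}
The main theorem of \citet{tsakiris2018} gives \eqref{eq:hsp} for general $V$ if $\rank(\tau_1)\ge n$, $\rank(\tau_2)\ge 2n$, and a determinantal locus built from an auxiliary projection has codimension at least $n$. \citet{peng2021} removed the projection. Over $\bbR$ or $\bbC$ they proved \eqref{eq:hsp} when both ranks are at least $2n$ and the complex vectors $w$ with $\tau_1(w),\tau_2(w)$ non-zero, distinct and proportional form a set of codimension at least $n$. They also showed that this codimension bound is necessary over $\bbC$, and extended their theorem to subspace arrangements. Neither theorem applies when both ranks are below $2n$. Here we give a necessary and sufficient condition with no assumption on the maps, first for subspaces and then for algebraic varieties.

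Let $k$ be an infinite field with algebraic closure $K$, and put $\bbP^1=K\cup\{\infty\}$. Let $\tau_1,\tau_2:k^m\to k^\ell$ be linear maps; we keep the same names for their extensions to $K$. Set $\phi_\lambda=\tau_1-\lambda\tau_2$ for $\lambda\in K$ and $\phi_\infty=-\tau_2$. The maps enter our results only through the numbers
$$r_\lambda=\rank(\phi_\lambda)\quad(\lambda\in\bbP^1),\qquad R=\dim\big(\im(\tau_1)+\im(\tau_2)\big).$$
Note that $r_0=\rank(\tau_1)$, $r_\infty=\rank(\tau_2)$ and $r_1=\rank(\tau_1-\tau_2)$.

\begin{thm}\label{thm:subspace}
Let $1\le n\le m$. A general $V\in\Gr(n,m)$ satisfies \eqref{eq:hsp} if and only if
$$R\ge n+\min\{n,r_1\}\qquad\text{and}\qquad r_\lambda\ge n\ \text{ for all }\lambda\in\bbP^1\setminus\{1\}.$$
If these conditions fail, then a general $V$ violates \eqref{eq:hsp}.
\end{thm}

To pass to varieties, we let the signal range over a closed subset of $K^N$ and measure it by a general matrix $A\in K^{m\times N}$. Define linear maps
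$$\iota_\lambda(u)=(u,\lambda u),\quad p_\lambda(x,y)=y-\lambda x\quad(\lambda\in K),$$
$$\iota_\infty(u)=(0,u),\quad p_\infty(x,y)=x,$$
and set $\Delta_\lambda=\im(\iota_\lambda)=\ker(p_\lambda)\subseteq K^N\times K^N$. Let $\Lambda\subset\bbP^1$ be a finite set containing $1$. We say that $A$ has property $\HS_\Lambda$ on $X\times Y$ if every $(x,y)\in X\times Y$ with $\tau_1Ax=\tau_2Ay$ lies in $\bigcup_{\lambda\in\Lambda}\Delta_\lambda$. So $\Lambda=\{1\}$ asks for $x=y$, and $\Lambda=\{\pm1\}$ asks for $x=\pm y$. Finitely many maps and reducible varieties are handled by taking all pairs of maps and all pairs of components.

A \emph{cone} is a set stable under multiplication by $K^*$. For irreducible closed sets $X,Y\subseteq K^N$ consider the cone $Z^\circ=K^*\cdot(X\times Y)$ and, with $\dim\emptyset=-1$, set
$$t=\dim Z^\circ,\qquad c_\lambda=\dim(Z^\circ\cap\Delta_\lambda),\qquad e_\lambda=\dim p_\lambda(Z^\circ).$$
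Thus $t=\dim X+\dim Y$ if both $X$ and $Y$ are cones, and $t=\dim X+\dim Y+1$ otherwise. For $\lambda\in K^*$, the numbers $c_\lambda$ and $e_\lambda$ are the dimensions of the cones over $\lambda X\cap Y$ and over $Y-\lambda X$. The central result of the paper is the following.

\begin{thm}\label{thm:varieties}
Let $X,Y\subseteq K^N$ be irreducible closed sets. A general $A\in K^{m\times N}$ has property $\HS_\Lambda$ on $X\times Y$ provided that
\begin{enumerate}[\upshape(i)]
\item $r_\lambda\ge c_\lambda$ for every $\lambda\in\bbP^1\setminus\Lambda$, and
\item $R\ge t$, or $R\ge r_\lambda+e_\lambda$ for some $\lambda\in\bbP^1$.
\end{enumerate}
Conversely, if {\upshape(i)} or {\upshape(ii)} fails, then a general $A$ violates $\HS_\Lambda$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $X$ and $Y$ are cones;
\item $\Lambda=\{1\}$ and $K$ has characteristic zero;
\item more generally, $\Lambda=\{1\}$ and the following does not hold:
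\begin{equation}\tag{E}\label{eq:E}
\begin{gathered}
X=Y\text{ is not a cone},\qquad R=2r_1=2\dim X,\\
x\in T_xX\text{ for all }x\in X.
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

Here $T_xX$ is the Zariski tangent space, viewed as a linear subspace of $K^N$. The converse can fail outside the cases listed; see Remark \ref{rem:sharp}. For cones, which include subspace arrangements, sparse vectors and matrices of bounded rank, the criterion becomes simpler and descends to fields such as $\bbR$.

\begin{cor}\label{cor:cones}
Suppose that $k$ is perfect and $\Lambda\subset k^*$, and set $d=\min_{\lambda\in\Lambda}r_\lambda$. Let $X\subseteq K^N$ be a closed cone of dimension $n$ whose irreducible components $X_i$ have dense sets of $k$-points. A general $A\in k^{m\times N}$ has property $\HS_\Lambda$ on $X(k)\times X(k)$ if and only if $r_\lambda\ge n$ for all $\lambda\in\bbP^1\setminus\Lambda$ and
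$$R\ge\min\{\dim X_i+\dim X_j,\ d+\dim(X_i+X_j)\}\quad\text{for all }i,j.$$
\end{cor}

\citet[Remark 1]{peng2021} treat an affine subspace through its linear span and leave a direct treatment for future work. The exact condition turns out to be different from the linear one.

\begin{cor}\label{cor:affine}
Let $n<m$. A general $n$-dimensional affine subspace $V$ of $k^m$ satisfies \eqref{eq:hsp} if and only if $R\ge 2n+1$, or $R\ge n+r_1$, or $R\ge n+1+r_\lambda$ for some $\lambda\in\bbP^1$.
\end{cor}

We now return to unlabeled sensing. A coordinate projection of $K^m$ sets some coordinates to zero and keeps the others; a signed one may also change signs.

\begin{cor}\label{cor:unlabeled}
Let $X\subseteq K^N$ be a closed set of dimension $n\ge2$. Put $t_X=2n$ if all $n$-dimensional components of $X$ are cones, and $t_X=2n+1$ otherwise. A general $A\in K^{m\times N}$ has the following properties.
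\begin{enumerate}[\upshape(1)]
\item Let $\pi_1,\pi_2$ be permutations of the coordinates, and let $\rho_1,\rho_2$ be coordinate projections of rank at least $t_X/2$ such that $\dim(\im(\rho_1)+\im(\rho_2))\ge t_X$. Then $\rho_1\pi_1Ax=\rho_2\pi_2Ay$ with $x,y\in X$ implies $x=y$. For signed coordinate projections it implies $x=\pm y$.
\item For every coordinate projection $\rho$ of rank less than $t_X$ there are a permutation $\pi$ and points $x\ne y$ of $X$ with $\rho Ax=\rho\pi Ay$.
\end{enumerate}
\end{cor}

So $t_X$ is the exact number of general unlabeled measurements needed. Part (1) also holds for a general matrix over $k$, and it contains Corollary 1 of \citet{tsakiris2018}, in which $X$ is a linear space and one projection has rank at least $2n$. For cones as in Corollary \ref{cor:cones} the threshold is exact over $k$ too. For instance, for real $p\times q$ matrices of rank at most $s$, where $1\le s<\min\{p,q\}$, it is $2s(p+q-s)$.

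Fewer than $2n$ measurements can suffice when the permutations are restricted. In the next statement fixed points count as cycles.

\begin{prp}\label{prp:cycles}
Let $\tau_1,\tau_2$ be permutations of the coordinates of $k^m$. A general $V\in\Gr(n,m)$ satisfies \eqref{eq:hsp} if and only if $m\ge2n$ or $\tau_1^{-1}\tau_2$ has at least $n$ cycles. In particular, for $n,q\ge2$, a general $V$ satisfies \eqref{eq:hsp} for all pairs of permutations that move at most $q$ coordinates each if and only if $m\ge\min\{2n,\,n+2q-2\}$.
\end{prp}

The sufficiency part of Theorem \ref{thm:varieties} rests on counting dimensions in an incidence variety. This method was brought to signal recovery by \citet{balan2006}; the survey of \citet{xu2025} describes it, along with the case of a single known linear map. Among other sufficient conditions, \citet{dokmanic2019} treats invertible maps with $\tau_1^{-1}\tau_2$ diagonalizable, and \citet{lv2018} treat signed unlabeled sensing on a subspace. \citet{bendory2024} treat general translates of semi-algebraic sets under compact groups, which may be infinite. For a finite orthogonal group and a general linear translate, their theorem gives recovery up to sign when $m\ge2n+1$. The harder part of Theorem \ref{thm:varieties} is necessity, because the solutions predicted by a dimension count may all be absorbed by the diagonal. We separate them from it by a blow-up, an idea borrowed from the theory of residual intersections \citep[Chapter 9]{fulton1998}.

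\section{Proof of Theorem \ref{thm:subspace}}\label{sec:subspace}

We use Theorem \ref{thm:varieties}, which is proved in \S\ref{sec:varieties}, with $\Lambda=\{1\}$, $N=n$ and $X=Y=K^n$. Then $t=2n$ and $c_\lambda=e_\lambda=n$ for all $\lambda$. Condition (i) says that $r_\lambda\ge n$ for $\lambda\ne1$. Given this, $r_\lambda+e_\lambda\ge2n$ for $\lambda\ne1$, so (ii) says that $R\ge\min\{2n,n+r_1\}$. Hence a general $A\in K^{m\times n}$ has $\HS_{\{1\}}$ if the stated conditions hold, and violates it otherwise.

Since $k$ is infinite, a non-empty open subset of $K^{m\times n}$ meets $k^{m\times n}$ in a non-empty open subset. For $A$ with entries in $k$, the solutions of $\tau_1Ax=\tau_2Ay$ form a linear space defined over $k$, which lies in $\Delta_1$ if and only if its $k$-points do. If $A$ has rank $n$, this is \eqref{eq:hsp} for the column space of $A$. Finally, the map taking a matrix of rank $n$ to its column space is open, being the quotient by $\GL_n(k)$. The theorem follows. \qed

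\section{Proof of Theorem \ref{thm:varieties}}\label{sec:varieties}

Put $a=\dim X$ and $b=\dim Y$. Let $Z$ be the closure of $Z^\circ$, an irreducible cone of dimension $t$. Put
$$\Phi_A(x,y)=\tau_1Ax-\tau_2Ay,\qquad \Sigma_A=\{z\in Z:\Phi_A(z)=0\}.$$
Property $\HS_\Lambda$ says that $\Sigma_A\cap Z^\circ\subseteq\bigcup_{\lambda\in\Lambda}\Delta_\lambda$. By Chevalley's theorem this is a constructible condition on $A$. So either a general $A$ satisfies it or a general $A$ violates it.

A non-zero pair $(x,y)$ is either linearly independent or lies in exactly one $\Delta_\lambda$. In the first case $A\mapsto(Ax,Ay)$ is surjective, so $\Phi_A(x,y)=0$ imposes $R$ independent linear conditions on $A$. In the second case $\Phi_A(\iota_\lambda(u))=\phi_\lambda Au$, and the number of conditions is $r_\lambda$.

Set $\lambda'=\infty$ for $\lambda\in K$ and $\infty'=0$. Every pair $z$ can be written as $\iota_\lambda(u)+\iota_{\lambda'}(p_\lambda(z))$, and then $\Phi_A(z)=\phi_\lambda Au+\phi_{\lambda'}Ap_\lambda(z)$. Let
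$$\sigma_\lambda:K^m\longrightarrow\big(\im(\tau_1)+\im(\tau_2)\big)/\im(\phi_\lambda)$$
be induced by $\phi_{\lambda'}$. It is surjective, hence of rank $R-r_\lambda$, and
\begin{equation}\label{eq:sigma}
\Phi_A(z)\in\im(\phi_\lambda)\quad\Longleftrightarrow\quad\sigma_\lambda Ap_\lambda(z)=0.
\end{equation}

We begin with two elementary lemmas, the first of which is standard.

\begin{lem}\label{lem:count}
\begin{enumerate}[\upshape(1)]
\item Let $B$ be a constructible set. Let $I\subseteq B\times K^{m\times N}$ be constructible, with fibers over $B$ that are linear subspaces of codimension at least $q$. For general $A$, the set $\{\beta\in B:(\beta,A)\in I\}$ is empty or has dimension at most $\dim B-q$.
\item Let $C\subseteq K^N$ be a constructible cone and $\psi$ a linear map on $K^m$ of rank $q$. For general $A$, the set $\{u\in C\setminus\{0\}:\psi Au=0\}$ is empty if $\dim C\le q$, and has dimension $\dim C-q$ otherwise.
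\end{enumerate}
\end{lem}
\begin{proof}
Since $\dim I\le\dim B+mN-q$, part (1) is the theorem on the dimension of a general fiber. It gives the upper bound in (2). It also gives the emptiness, because a non-empty cone avoiding $0$ has positive dimension. Suppose $\dim C>q$. The closure $\overline C$ meets $\ker(\psi A)$ in dimension at least $\dim C-q\ge1$, by Krull's theorem. The cone $\overline C\setminus C$ has smaller dimension than $C$, so by the upper bound it meets $\ker(\psi A)$ in dimension less than $\dim C-q$.
\end{proof}

Let $g=\max_\lambda r_\lambda$, so that $r_\lambda=g$ for all but finitely many $\lambda$.

\begin{lem}\label{lem:pencil}
We have $R\le r_\lambda+r_\mu$ whenever $\lambda\ne\mu$, and so $R\le2g$. If $R=2g$, there is a linear map $\psi$ of rank $g$ with $\ker(\phi_\lambda)\subseteq\ker(\psi)$ for all but finitely many $\lambda$.
\end{lem}
\begin{proof}
For $\lambda\ne\mu$ we have $\im(\phi_\lambda)+\im(\phi_\mu)=\im(\tau_1)+\im(\tau_2)$, which gives the inequalities. Suppose $R=2g$, and choose $\mu_1\ne\mu_2$ with $r_{\mu_1}=r_{\mu_2}=g$. The images of $\phi_{\mu_1}$ and $\phi_{\mu_2}$ meet only in $0$. Any other $\phi_\lambda$ is a combination of these two maps with both coefficients non-zero. So $\psi=\phi_{\mu_1}$ will do.
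\end{proof}

From now on $\Lambda^+\subset\bbP^1$ is a finite set that contains $\Lambda$, $0$, $\infty$, all $\lambda$ with $r_\lambda<g$, and the exceptions in Lemma \ref{lem:pencil} if $R=2g$.

\subsection{Sufficiency}

Assume (i) and (ii), and let $A$ be general. Put $C_\lambda=\iota_\lambda^{-1}(Z^\circ)$, a cone of dimension $c_\lambda$. By (i) and Lemma \ref{lem:count}(2),
\begin{equation}\label{eq:fixed}
\Sigma_A\cap Z^\circ\cap\Delta_\lambda\subseteq\{0\}
\end{equation}
for all $\lambda$ in any finite subset of $\bbP^1\setminus\Lambda$ fixed in advance.

Suppose first that $R\ge r_\lambda+e_\lambda$ for some $\lambda$. Then $\rank(\sigma_\lambda)\ge\dim p_\lambda(Z^\circ)$, so $\sigma_\lambda A$ kills no non-zero vector of $p_\lambda(Z^\circ)$. By \eqref{eq:sigma} we get $\Sigma_A\cap Z^\circ\subseteq\Delta_\lambda$. We are done if $\lambda\in\Lambda$, and otherwise \eqref{eq:fixed} finishes the proof.

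Now suppose that $R\ge t$. By Lemma \ref{lem:count}(1) the independent pairs in $\Sigma_A$ form a cone of dimension at most $t-R\le0$, so there are none. To treat the dependent pairs, we claim that
\begin{equation}\label{eq:half}
c_\lambda\le t/2\quad\text{for all but finitely many }\lambda.
\end{equation}
For $\lambda\in K^*$ we have $C_\lambda=K^*\cdot(X\cap\lambda^{-1}Y)\subseteq K^*X\cap K^*Y$. The last set has dimension at most $\min\{a,b\}$ if $X,Y$ are both cones, and at most $\min\{a,b\}+1$ otherwise. Therefore
\begin{equation}\label{eq:half2}
\dim(K^*X\cap K^*Y)\le t/2\quad\text{unless } a=b \text{ and } t=2a+1.
\end{equation}
In the excluded case, $c_\lambda>t/2$ means $c_\lambda=a+1$, which forces $\lambda X=Y$ with $X$ not a cone. The stabilizer of such an $X$ is a proper closed subgroup of $K^*$, hence finite. So only finitely many $\lambda$ satisfy $\lambda X=Y$, and \eqref{eq:half} follows.

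Enlarge $\Lambda^+$ by the exceptions in \eqref{eq:half}. In view of \eqref{eq:fixed} it remains to show that no element of
$$B=\{(u,\lambda):\lambda\notin\Lambda^+,\ u\in C_\lambda\setminus\{0\}\}$$
satisfies $\phi_\lambda Au=0$. We have $\dim B\le\lfloor t/2\rfloor+1$, and each element of $B$ imposes $g$ conditions on $A$. If $2g>t$, then by Lemma \ref{lem:count}(1) the solutions form a set of dimension at most $0$. This set is stable under scaling $u$, so it is empty. If $2g\le t$, then $t\le R\le 2g$ gives $t=R=2g$. By Lemma \ref{lem:pencil} a solution has $\psi Au=0$. As $t$ is even, \eqref{eq:half2} puts $u$ in a fixed cone of dimension at most $g=\rank(\psi)$, and Lemma \ref{lem:count}(2) excludes this.

\subsection{Necessity}

If $r_\lambda<c_\lambda$ for some $\lambda\notin\Lambda$, then for general $A$ Lemma \ref{lem:count}(2) gives a non-zero point of $\Sigma_A\cap Z^\circ\cap\Delta_\lambda$, which violates $\HS_\Lambda$. So (i) is necessary in all cases.

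Case (b) is contained in case (c). Indeed, if $x\in T_xX$ for all $x\in X$, then the Euler operator $\sum x_i\partial_i$ preserves the ideal of $X$. In characteristic zero that ideal is then homogeneous, so \eqref{eq:E} cannot hold.

We therefore suppose that a general $A$ has $\HS_\Lambda$ and that (ii) fails, that is,
\begin{equation}\label{eq:fail}
\varepsilon:=t-R\ge1,\qquad e_\lambda>R-r_\lambda\ \text{ for all }\lambda\in\bbP^1,
\end{equation}
and we derive a contradiction in the following two situations. In the \emph{conical case}, $X$ and $Y$ are cones and $t=a+b$. In the \emph{non-conical case}, $t=a+b+1$, $\Lambda=\{1\}$, and \eqref{eq:E} does not hold.

The cone $\Sigma_A$ contains $0$ and is cut out of $Z$ by $R$ linear equations. Hence each of its irreducible components has dimension at least $\varepsilon$. We first show that $\Sigma_A$ lies in a single $\Delta_\lambda$, and then we blow up $\Delta_\lambda$ to show that this is impossible.

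We need to control $Z\setminus Z^\circ$. In the conical case $Z=Z^\circ$, and we set $X'=X$ and $Y'=Y$. In the non-conical case, let $G_X$ be the closure of $\{(hx,h):x\in X,\ h\in K^*\}$ in $K^N\times\bbP^1$. It is irreducible of dimension $a+1$, and its fiber over $h\in K^*$ is $hX$. Its fibers over $0$ and $\infty$ are closed cones of dimension at most $a$; let $X'$ be their union together with $0$. Define $Y'$ in the same way. Since $\bbP^1$ is complete, $Z$ is the image of the closure of $\{(hx,hy,h)\}$ in $K^N\times K^N\times\bbP^1$. Thus in both cases
\begin{equation}\label{eq:boundary}
Z\subseteq Z^\circ\cup(X'\times Y'),\qquad\dim X'\le a,\qquad\dim Y'\le b.
\end{equation}

Define cones $N_0=X'$, $N_\infty=Y'$ and $N_\lambda=X'\cap Y'$ for $\lambda\in K^*$, except that in the non-conical case $N_1=(X'\cap Y')\cup K^*(X\cap Y)$. By \eqref{eq:boundary} and $\HS_\Lambda$, for general $A$ and all $\lambda$ we have
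\begin{equation}\label{eq:N}
\Sigma_A\cap\Delta_\lambda\subseteq\iota_\lambda(N_\lambda).
\end{equation}
Put $\nu_\lambda=\dim N_\lambda$. Then $\nu_0\le a$, $\nu_\infty\le b$ and $\nu_\lambda\le\min\{a,b\}$ for $\lambda\in K^*$, except that in the non-conical case we only have $\nu_1\le\min\{a,b\}+1$. Consequently
\begin{equation}\label{eq:nu}
\nu_\lambda+\nu_\mu\le t\quad\text{whenever }\lambda\ne\mu.
\end{equation}

\begin{lem}\label{lem:single}
There is a $\lambda\in\bbP^1$ with $\nu_\lambda-r_\lambda\ge\varepsilon$ such that $\Sigma_A\subseteq\Delta_\lambda$ for general $A$.
\end{lem}
\begin{proof}
We first show that $\Omega=\Sigma_A\setminus\bigcup_{\lambda\in\Lambda^+}\Delta_\lambda$ is empty. In the conical case this follows from $\HS_\Lambda$. In the non-conical case, $\HS_\Lambda$ and \eqref{eq:boundary} give $\Omega\subseteq X'\times Y'$. As $\Omega$ is open in $\Sigma_A$, it is enough to show that $\dim\Omega<\varepsilon=a+b+1-R$.

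By Lemma \ref{lem:count}(1), the independent pairs in $\Omega$ form a set of dimension at most $a+b-R$. The remaining points of $\Omega$ are of the form $\iota_\lambda(u)$ with $\lambda\notin\Lambda^+$ and $0\ne u\in X'\cap Y'$. By the same lemma they form a set that is empty or of dimension at most $\min\{a,b\}+1-g$. This number is less than $\varepsilon$ if $R-g<\max\{a,b\}$. Now $R\le2g$ and $R\le a+b$ give
$$R-g\le R/2\le\max\{a,b\},$$
with equality throughout only if $R=2g$ and $a=b=g$. In that event Lemma \ref{lem:pencil} gives $\psi Au=0$, where $\rank(\psi)=g\ge\dim(X'\cap Y')$, and by Lemma \ref{lem:count}(2) there is no such $u$. Hence $\Omega=\emptyset$.

So every component of $\Sigma_A$ lies in $\Delta_\lambda$ for some $\lambda\in\Lambda^+$. By \eqref{eq:N} it lies in $\iota_\lambda(N_\lambda\cap\ker(\phi_\lambda A))$. Its dimension is at least $\varepsilon\ge1$, so Lemma \ref{lem:count}(2) gives $\nu_\lambda-r_\lambda\ge\varepsilon$. At most one $\lambda$ satisfies this inequality, because for $\lambda\ne\mu$ Lemma \ref{lem:pencil} and \eqref{eq:nu} give
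$$(\nu_\lambda-r_\lambda)+(\nu_\mu-r_\mu)\le t-R=\varepsilon<2\varepsilon.$$
Thus all components lie in the same $\Delta_\lambda$, and $\lambda$ does not depend on $A$.
\end{proof}

Fix this $\lambda$. By \eqref{eq:fail} we have $e_\lambda>0$, so $Z\not\subseteq\Delta_\lambda$. Let $\Gamma\subseteq Z\times\bbP^{N-1}$ be the closure of $\{(z,[p_\lambda(z)]):z\in Z\setminus\Delta_\lambda\}$. It is irreducible of dimension $t$ and stable under scaling $z$. Put
$$E=\{(u,[w]):(\iota_\lambda(u),[w])\in\Gamma\},\qquad D=\{u\in N_\lambda\setminus\{0\}:(u,[u])\in E\}.$$
Then $\dim E\le t-1$, and $D$ is a constructible cone.

\begin{lem}\label{lem:D}
$\dim D+r_\lambda<t$.
\end{lem}
\begin{proof}
Since $r_\lambda\le\nu_\lambda-\varepsilon<\nu_\lambda$, it is enough that $\dim D+\nu_\lambda\le t$. If $\lambda=0$, then $p_\lambda(x,y)=y$, so $D$ lies in the closure of $K^*Y$. Hence $\dim D\le t-a\le t-\nu_0$. The case $\lambda=\infty$ is symmetric. If $\lambda\in K^*$, then $\dim D\le\nu_\lambda$, and $2\nu_\lambda\le t$ unless we are in the non-conical case with $\lambda=1$ and $\nu_1=a+1=b+1$.

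In this last situation $\dim(X\cap Y)=a=b$. So $X=Y$, this set is not a cone, and $t=2a+1$. We have $\dim D\le a+1$ and $r_1\le a+1-\varepsilon\le a$. The lemma can thus fail only if $\dim D=a+1$ and $r_1=a$, in which case $\varepsilon=1$ and $R=2a$. Let $X^\dagger=\{x\in X:x\in T_xX\}$, a closed subset of $X$. We will show that
\begin{equation}\label{eq:tangent}
D\subseteq X'\cup K^*X^\dagger.
\end{equation}
Then $\dim D=a+1$ forces $X^\dagger=X$, so that \eqref{eq:E} holds, contrary to our assumption.

As $\bbP^1$ is complete, $\Gamma$ is the image of the closure $\widetilde\Gamma$ of
$$\{(hx,hy,[y-x],h):x,y\in X,\ x\ne y,\ h\in K^*\}$$
in $K^N\times K^N\times\bbP^{N-1}\times\bbP^1$. Given $u\in D$, choose $h$ with $(u,u,[u],h)\in\widetilde\Gamma$. If $h\in\{0,\infty\}$, then $u\in X'$. Otherwise $\xi=u/h$ lies in $X$, and $(\xi,\xi,[\xi])$ lies in the closure of the set $\{(x,y,[y-x]):x,y\in X,\ x\ne y\}$. For $f$ in the ideal of $X$, write $f(y)-f(x)=\sum_if_i(x,y)(y_i-x_i)$ with polynomials $f_i$, so that $f_i(x,x)=\partial_if(x)$. The equation $\sum_if_i(x,y)w_i=0$ holds at all points $(x,y,[w])$ of that set, hence on its closure. Therefore $\sum_i\partial_if(\xi)\xi_i=0$ for all such $f$. This says that $\xi\in X^\dagger$, and proves \eqref{eq:tangent}.
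\end{proof}

For general $A$, consider
$$E_A=\{(u,[w])\in E:\ u\in N_\lambda\setminus\{0\},\ \phi_\lambda Au=0,\ \sigma_\lambda Aw=0\}.$$
If $u,w$ are independent, the two equations impose $r_\lambda+(R-r_\lambda)=R$ conditions on $A$. By Lemma \ref{lem:count}(1), such points of $E_A$ form a set of dimension at most $t-1-R<\varepsilon$. If $[w]=[u]$, then $u\in D$ and $\sigma_\lambda Au=0$. By Lemmas \ref{lem:count} and \ref{lem:D}, such points form a set that is empty or of dimension at most $\dim D-(R-r_\lambda)<\varepsilon$. Hence
\begin{equation}\label{eq:small}
\dim E_A<\varepsilon.
\end{equation}

On the other hand, $e_\lambda>\rank(\sigma_\lambda)$ by \eqref{eq:fail}. So Lemma \ref{lem:count}(2) provides a point of $\{z\in Z:\sigma_\lambda Ap_\lambda(z)=0\}$ outside $\Delta_\lambda$. Let $W$ be an irreducible component of this set through that point. Then $W$ is a closed cone, $W\not\subseteq\Delta_\lambda$, and $\dim W\ge t-(R-r_\lambda)$. By \eqref{eq:sigma}, $\Phi_A$ maps $W$ into $\im(\phi_\lambda)$. Thus $S=W\cap\Sigma_A$ is cut out of $W$ by $r_\lambda$ linear equations. It contains $0$, and so $\dim S\ge\varepsilon\ge1$.

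By Lemma \ref{lem:single} and \eqref{eq:N}, every non-zero point of $S$ is $\iota_\lambda(u)$ for some $u\in N_\lambda\setminus\{0\}$ with $\phi_\lambda Au=0$. The closure of $\{(z,[p_\lambda(z)]):z\in W\setminus\Delta_\lambda\}$ is contained in $\Gamma$ and satisfies the equations $\sigma_\lambda Aw=0$. It maps onto $W$, because $\bbP^{N-1}$ is complete and $W\setminus\Delta_\lambda$ is dense in $W$. So for each such $u$ there is a $[w]$ with $(u,[w])\in E_A$. Hence $\dim E_A\ge\dim S\ge\varepsilon$, which contradicts \eqref{eq:small}. \qed

\begin{remark}\label{rem:sharp}
Let $X=Y=\{x\in K^2:x_1x_2=1\}$, $m=1$, $\tau_1(v)=(v,0)$ and $\tau_2(v)=(0,v)$. Then $R=2$, $t=3$, and $r_\lambda=1$, $e_\lambda=2$ for all $\lambda$, so {\upshape(ii)} fails. The equation $\tau_1Ax=\tau_2Ay$ means $Ax=Ay=0$, which for $A\ne0$ gives $y=\pm x$. Thus the converse in Theorem \ref{thm:varieties} does not extend to $\Lambda=\{\pm1\}$ for arbitrary varieties. In characteristic two we even get $y=x$, so the exception \eqref{eq:E} cannot be dropped.
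\end{remark}

\section{Proof of Corollary \ref{cor:cones}}

Consider a pair of components $X_i,X_j$ of dimensions $a,b$. For this pair we have $t=a+b$, $c_0=e_\infty=a$ and $c_\infty=e_0=b$. For $\lambda\in K^*$ we have $c_\lambda=\dim(X_i\cap X_j)$ and $e_\lambda=\dim(X_i+X_j)$. Let $X_1$ be a component of dimension $n$. Looking at the pair $X_1,X_1$, we see that (i) holds for all pairs if and only if $r_\lambda\ge n$ for all $\lambda\notin\Lambda$. In that case $r_\lambda+e_\lambda\ge n+\min\{a,b\}\ge t$ for $\lambda\notin\Lambda$, so (ii) becomes the displayed inequality of the corollary. Hence the stated conditions are (i) and (ii) for all pairs. They are sufficient by Theorem \ref{thm:varieties}, since a non-empty open set of matrices over $K$ restricts to one over $k$.

Conversely, suppose that a general $A\in k^{m\times N}$ has $\HS_\Lambda$ on $X(k)\times X(k)$. Let $\Lambda^+$ be as in \S\ref{sec:varieties}, and let $B$ be one of the following families of pairs in $X\times X$:
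\begin{enumerate}[(1)]
\item the independent pairs in $X_i\times X_j$;
\item the pairs $\iota_\lambda(u)$, with $u\in X_i\setminus\{0\}$ and $\lambda\notin\Lambda^+$ both varying;
\item the pairs $\iota_\lambda(u)$ with $u\in X_1\setminus\{0\}$, for a fixed $\lambda\in(k\cup\{\infty\})\setminus\Lambda$.
\end{enumerate}
We claim that for general $A\in K^{m\times N}$ no $z\in B$ satisfies $\Phi_A(z)=0$. We may assume $B\neq\emptyset$. The $k$-points of $B$ are dense in it, and the linear conditions $\Phi_A(z)=0$ on $A$ have constant rank on $B$. So $I=\{(z,A):z\in B,\ \Phi_A(z)=0\}$ is a vector bundle over $B$. Cramer's rule trivializes it locally over $k$, so its $k$-points are dense too. If $I\to K^{m\times N}$ were dominant, these points would give a dense set of matrices over $k$ violating $\HS_\Lambda$ on $X(k)\times X(k)$. This proves the claim.

By the claim for families (1) and (2), a general $A\in K^{m\times N}$ has $\HS_{\Lambda^+}$ on every $X_i\times X_j$. Theorem \ref{thm:varieties}(a) now gives (ii) for every pair. For the pair $X_1,X_1$ we get that $R\ge2n$, or $R\ge r_\mu+n$ for some $\mu$. In either case Lemma \ref{lem:pencil} shows that at most one $\lambda$ has $r_\lambda<n$. Such a $\lambda$ is fixed by all automorphisms of $K$ over $k$, so it lies in $k\cup\{\infty\}$ because $k$ is perfect. By Lemma \ref{lem:count}(2) and the claim for family (3), it must belong to $\Lambda$. Hence (i) holds as well. \qed

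\section{Proof of Corollary \ref{cor:affine}}

Apply Theorem \ref{thm:varieties} with $\Lambda=\{1\}$ and $X=Y=\{x\in K^{n+1}:x_0=1\}$. A general affine subspace of dimension $n$ is $A(X)$ for a general $m\times(n+1)$ matrix $A$, which is injective. No point $x$ lies in $T_xX$, so \eqref{eq:E} does not hold. For $\lambda\ne1$ the set $Z^\circ\cap\Delta_\lambda$ is empty, so (i) is automatic. Moreover $t=2n+1$, $e_1=n$, and $e_\lambda=n+1$ for $\lambda\ne1$. Thus (ii) is the stated condition. For $A$ over $k$ the solutions form an affine space defined over $k$, and we descend to $k$ as in \S\ref{sec:subspace}. \qed

\section{Proof of Corollary \ref{cor:unlabeled}}

For (1), put $\tau_i=\rho_i\pi_i$. Take $\Lambda=\{1\}$ in the unsigned case and $\Lambda=\{\pm1\}$ in the signed case. For any two components of $X$ we have $t\le t_X\le R$, so (ii) holds. Also $c_\lambda\le\dim K^*X=\lceil t_X/2\rceil$, so for (i) it is enough that $2r_\lambda\ge t_X$ for $\lambda\notin\Lambda$. This holds by hypothesis for $\lambda=0,\infty$. For $\lambda\in K^*\setminus\Lambda$, the matrix of $\tau_1-\lambda\tau_2$ has exactly $R$ non-zero rows, namely those kept by $\rho_1$ or $\rho_2$. Each of its columns has at most two non-zero entries. The supports of $r_\lambda$ columns spanning the image cover all non-zero rows, and so $2r_\lambda\ge R\ge t_X$. As there are finitely many pairs of maps and of components, (1) follows from Theorem \ref{thm:varieties}.

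For (2), let $s=\rank(\rho)$. Choose an $n$-dimensional component $X_1$ such that the pair $X_1,X_1$ has $t=t_X$. Let $\pi$ permute the $s$ coordinates kept by $\rho$ in a single cycle, and put $\tau_1=\rho$, $\tau_2=\rho\pi$. Then $R=s<t$. The eigenspaces of a single cycle have dimension one, so $r_\lambda\ge s-1$ for all $\lambda$. Since $e_\lambda\ge n\ge2$, we get $r_\lambda+e_\lambda>R$, and (ii) fails. Finally, \eqref{eq:E} would give $n=r_1\ge s-1=2n-1$, which is impossible. So Theorem \ref{thm:varieties}(c) applies. \qed

\section{Proof of Proposition \ref{prp:cycles}}

Let $\gamma$ be the number of cycles of $\tau_1^{-1}\tau_2$. Then $R=m$ and $r_1=m-\gamma$, so the first condition of Theorem \ref{thm:subspace} says that $m\ge2n$ or $\gamma\ge n$. This implies the second condition. Indeed, $r_0=r_\infty=m$, and for $\lambda\in K^*\setminus\{1\}$ we have $r_\lambda\ge m/2$ by the previous section and $r_\lambda\ge R-r_1=\gamma$ by Lemma \ref{lem:pencil}.

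A permutation that moves at most $q$ coordinates is a product of at most $q-1$ transpositions. So for two such permutations $\gamma\ge\max\{1,m-2q+2\}$. Equality occurs, because a cycle of length $\min\{m,2q-1\}$ is a product of two cycles of length at most $q$. For $n\ge2$, this minimum value of $\gamma$ is at least $n$ if and only if $m\ge n+2q-2$. \qed

\begin{thebibliography}{99}

\bibitem[Balan et~al.(2006)]{balan2006}
Balan, R., P.~Casazza, and D.~Edidin, 2006.
\newblock On signal reconstruction without phase.
\newblock {\em Applied and Computational Harmonic Analysis}, 20(3):345--356.

\bibitem[Bendory et~al.(2024)]{bendory2024}
Bendory, T., N.~Dym, D.~Edidin, and A.~Suresh, 2024.
\newblock A transversality theorem for semi-algebraic sets with application to signal recovery from the second moment and cryo-EM.
\newblock arXiv:2405.04354.

\bibitem[Dokmani{\'c}(2019)]{dokmanic2019}
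Dokmani{\'c}, I., 2019.
\newblock Permutations unlabeled beyond sampling unknown.
\newblock {\em IEEE Signal Processing Letters}, 26(6):823--827.

\bibitem[Fulton(1998)]{fulton1998}
Fulton, W., 1998.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition.

\bibitem[Han et~al.(2018)]{han2018}
Han, D., F.~Lv, and W.~Sun, 2018.
\newblock Recovery of signals from unordered partial frame coefficients.
\newblock {\em Applied and Computational Harmonic Analysis}, 44(1):38--58.

\bibitem[Lv and Sun(2018)]{lv2018}
Lv, F. and W.~Sun, 2018.
\newblock Real phase retrieval from unordered partial frame coefficients.
\newblock {\em Advances in Computational Mathematics}, 44(3):879--896.

\bibitem[Peng and Tsakiris(2021)]{peng2021}
Peng, L. and M.~C. Tsakiris, 2021.
\newblock Homomorphic sensing of subspace arrangements.
\newblock {\em Applied and Computational Harmonic Analysis}, 55:466--485. arXiv:2006.05158.

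\bibitem[Tsakiris(2018)]{tsakiris2018}
Tsakiris, M.~C., 2018.
\newblock Determinantal conditions for homomorphic sensing.
\newblock arXiv:1812.07966.

\bibitem[Tsakiris and Peng(2019)]{tsakirispeng2019}
Tsakiris, M.~C. and L.~Peng, 2019.
\newblock Homomorphic sensing.
\newblock In {\em International Conference on Machine Learning}, pp.~6335--6344.

\bibitem[Unnikrishnan et~al.(2018)]{unnikrishnan2018}
Unnikrishnan, J., S.~Haghighatshoar, and M.~Vetterli, 2018.
\newblock Unlabeled sensing with random linear measurements.
\newblock {\em IEEE Transactions on Information Theory}, 64(5):3237--3253.

\bibitem[Xu(2025)]{xu2025}
Xu, Z., 2025.
\newblock Signal recovery on algebraic varieties using linear samples.
\newblock arXiv:2506.17572.

\end{thebibliography}

\end{document}
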